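\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mn}{\mathsf{n}}
\newcommand{\dm}{\,d^{\times}\!}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Critical zeros of $\GL_2$ $L$-functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andersen and Thorner that the
$L$-function of a holomorphic or Maa\ss{} newform has more than $6.96\%$ of its
zeros on the critical line, and more than $8.96\%$ under the generalized
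Ramanujan conjecture. The decay of matrix coefficients replaces the theory of
shifted convolution sums, and a beta integral replaces the computer search.
\end{abstract}

\maketitle

\section{Introduction}

Selberg \cite{Selberg} showed that a positive proportion of the nontrivial zeros
of $\zeta(s)$ have real part $\frac12$. Levinson \cite{Levinson} obtained the
proportion $\frac13$, and Conrey \cite{Conrey} raised it to $\frac25$. This year
an argument based on pair correlation gave more than $\frac23$
\cite{AF,Lamzouri}. That argument does not apply as it stands to a single
$L$-function of degree two, whose zeros are twice as dense. The bound
$2-\lambda^{-1}-\lambda/3$ that it produces from Dirichlet polynomials of
relative length $\lambda$ is negative at $\lambda=\frac12$.

In degree two, consider a holomorphic or Hecke--Maa\ss{} newform $f$ of level
$N$ and trivial nebentypus. Write $\kappa_f$ for the lower limit, as
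$T\to\infty$, of the proportion of nontrivial zeros of $L(s,f)$ up to height $T$
that are on the critical line. For $N=1$, the positivity of $\kappa_f$ is due to
Hafner \cite{Hafner1,Hafner2}. Bernard \cite{Bernard} adapted Young's account
\cite{Young} of Levinson's method and found that $\kappa_f>0.0297$ for
holomorphic forms of squarefree level. From the same arithmetic input, Conrey,
Farmer, Kwan, Lin, and Turnage-Butterbaugh \cite{CFKLT} reached $0.0632$. The
best bounds known to us (see also \cite[Section 1.1]{CKLT}) are those of
Andersen and Thorner \cite{AT}, who proved that $\kappa_f>0.0696$ for every $f$,
and that $\kappa_f>0.0896$ under the generalized Ramanujan conjecture. We give a
simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Every holomorphic or Hecke--Maa\ss{} newform $f$ on $\Gamma_0(N)$, $N\geq1$,
satisfies $\kappa_f>0.07$. If Selberg's eigenvalue conjecture (the archimedean
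part of the generalized Ramanujan conjecture) holds, then $\kappa_f>0.0896$.
\end{theorem}

We use Levinson's method with a mollifier of the same length as in \cite{AT}.
Three steps become simpler.

The first is the off-diagonal estimate. In \cite{AT} it rests on an approximate
functional equation, the Blomer--Harcos spectral decomposition of shifted
convolution sums \cite{BH1,BH2}, and the spectral large sieve. We need none of
these. We bound the mollified moment by an integral along a ray in
$\mathrm{PSL}_2(\R)$, and we deduce the equidistribution of this ray from the
decay of matrix coefficients by integrating by parts
(Lemma~\ref{lem:equi}). Unlike the usual thickening argument, this loses nothing
in the exponent.

The second is the main term, which \cite{AT} imports from \cite{Bernard}. Here it
follows from the pole of the Rankin--Selberg series by dominated convergence,
with no contour shifts and no zero-free region.

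The third is the numerical step. One logistic function takes the place of the two
polynomials of degree $27$ in \cite{AT}. This also accounts for the small gain
from $0.0696$ to $0.07$.

Many of the ideas come from earlier work. The use of a sheared Hecke integral for
second moments goes back to Sarnak \cite{Sarnak}. The closest precedents for our
argument are the treatment of the unmollified moment by Kelmer and Kontorovich
\cite{KK} and the period bounds of Venkatesh \cite{Venkatesh} and Michel and
Venkatesh \cite{MV}. Vectors with a prescribed Whittaker function, as in
Lemma~\ref{lem:phi}, are used in \cite{Motohashi,Venkatesh,BH1}. The rate in
Lemma~\ref{lem:equi} is familiar for horocycles from the work of Burger
\cite{Burger} and Str\"ombergsson \cite{Strombergsson}; see also \cite{Edwards}.
Section~\ref{sec:diag} follows the Fourier-analytic treatment of Selberg sieve
weights in \cite{GT,Polymath}. Translates of the $L$-function appear in
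Levinson's method in \cite{PP}. The optimal mollifier in
Section~\ref{sec:numbers} is Conrey's \cite{Conrey}, and the principle that a
short mollifier should be paired with a smoothed step function is from
\cite{CFKLT}.

Apart from textbook material, we quote only the Kim--Sarnak bounds and the
standard estimate \eqref{eq:mixing} for matrix coefficients.

\section{A mollified second moment}

Write $L(s)=L(s,f)=\sum\lambda(n)n^{-s}$ and $1/L(s)=\sum\mu_f(n)n^{-s}$, where
$s=\sigma+it$. The coefficients are real and multiplicative, with
$\mu_f(p)=-\lambda(p)$, $\mu_f(p^2)\in\{0,1\}$, and $\mu_f(p^k)=0$ for $k\geq3$.
Throughout, $T\to\infty$, and implied constants may depend on $f$ and on any
other data fixed in advance. We put
\[
\ell(y)=\frac{\log y}{\log T},\qquad e(x)=e^{2\pi ix},\qquad
d^{\times}\!y=\frac{dy}{y}.
\]

We recall some standard facts \cite[Chapter 5]{IK}. The function $L(s)$ is entire
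and grows polynomially in vertical strips. It has $\frac T\pi\log T+O(T)$
nontrivial zeros with ordinate in $(0,T]$. We normalize the gamma factor
$\gamma(s)$ by a constant so that the completed $L$-function
$\Lambda(s)=\gamma(s)L(s)$ is real on the critical line. By Stirling's formula,
\begin{equation}\label{eq:stirling}
\frac{\gamma'}{\gamma}(s)=\log T+O(1)\qquad(\sigma\ll1,\ T/2\leq t\leq 3T).
\end{equation}
The Rankin--Selberg series $\sum\lambda(n)^2n^{-s}$ converges for $\sigma>1$ and
has a simple pole at $s=1$. Hence $\sum|\mu_f(n)|n^{-\sigma}$ converges for
$\sigma>1$, and
\begin{equation}\label{eq:mu}
\sum_{n\leq X}|\mu_f(n)|\leq X^{1+o(1)}.
\end{equation}

Let $\theta\in[0,\frac7{64}]$ be such that, for every $q$, the nonzero spectrum
of the Laplacian on $\Gamma_0(q)\backslash\mathbb H$ lies in
$[\frac14-\theta^2,\infty)$. Kim and Sarnak \cite[Appendix 2]{Kim} proved that
$\theta=\frac7{64}$ is allowed, and also that $|\lambda(n)|\leq d(n)n^{7/64}$.
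Selberg's conjecture says that $\theta=0$ is allowed. Set
\[
\nu=\frac14-\frac\theta2 .
\]

Fix a real function $P\in C_c^\infty((-\infty,\nu))$ with $P(0)=1$. Our mollifier
is
\[
\psi(s)=\sum_{a\geq1}\frac{\mu_f(a)P(\ell(a))}{a^s}.
\]
To a fixed finite sum $w(u)=\sum_jd_je^{z_ju}$ with $d_j,z_j\in\C$ we attach
\[
L_w(s)=\sum_jd_je^{z_j}L\Big(s+\frac{z_j}{\log T}\Big).
\]
A \emph{perturbation} of $L_w(\frac12+it)$ is obtained by multiplying each term
of this sum by a continuous function of $t$ that is $1+o(1)$ uniformly on
$[T,2T]$.

\begin{theorem}\label{thm:moment}
We have
\begin{equation}\label{eq:moment}
\limsup_{T\to\infty}\frac1T\int_T^{2T}
|L_w(\tfrac12+it)\psi(\tfrac12+it)|^2\,dt\leq c(P,w),
\end{equation}
where
\[
c(P,w)=|w(1)|^2+\int_0^\nu\!\int_{-1}^1|P'(x)w(u)+P(x)w'(u)|^2\,du\,dx.
\]
The same bound holds for every perturbation of $L_w(\frac12+it)$.
\end{theorem}

The proof occupies Sections \ref{sec:period}--\ref{sec:off}. First we run
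Levinson's argument.

\begin{corollary}\label{cor:levinson}
Let $R>0$, and let $Q:\R\to\R$ be smooth with $Q(u)+Q(-u)=1$ and $Q(1)>0$. With
$w(u)=e^{-Ru}Q(u)$, we have
\[
\kappa_f\geq\frac1{2R}\log\frac{Q(1)^2}{c(P,w)}.
\]
\end{corollary}

\begin{proof}[Theorem \ref{thm:moment} implies Corollary \ref{cor:levinson}]
The right-hand side is continuous in $Q$ for the norm of $C^1[-1,1]$. On
$[-1,1]$, the function $Q-\frac12$ agrees with a smooth odd function of period
$2\pi$. We may therefore assume that $Q(u)=\sum_{|j|\leq J}d_je^{iju}$, with
$d_0=\frac12$ and $d_j\in i\R$ for $j\neq0$. Put
\[
B(s)=\sum_jd_j\Lambda\Big(s+\frac{ij}{\log T}\Big),\qquad
V(s)=\frac{B(s)}{\gamma(s)},\qquad
U(s)=V(s)\psi\Big(s+\frac R{\log T}\Big).
\]
Then $\Lambda=2\re B$ on the critical line. In the range of
\eqref{eq:stirling} we have
\begin{equation}\label{eq:V}
V(s)=\sum_jd_je^{ij}\Big(1+O\Big(\frac1{\log T}\Big)\Big)
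L\Big(s+\frac{ij}{\log T}\Big).
\end{equation}
On $\sigma=2$ this gives $V=Q(1)L+o(1)$ and $U=Q(1)+o(1)$.

Let $\sigma_0=\frac12-R/\log T$. We work in the rectangle
$\sigma_0\leq\sigma\leq2$, $T\leq t\leq2T$, with its horizontal sides moved
slightly inward if they contain zeros of $U$. By Jensen's formula, $\arg V$ and
$\arg U$ change by $O(\log T)$ along any part of a horizontal side
\cite[Section 9.4]{Titchmarsh}. Along the right side they change by $O(1)$.

Suppose that $V$ has $n_1$ zeros in the rectangle with $\sigma>\frac12$, and
$n_0$ zeros $\frac12+it_k$ on the critical line, counted with multiplicity. The
function $B(\frac12+it)/\prod_k(t-t_k)$ does not vanish. By the argument
principle and \eqref{eq:stirling}, its argument increases by
\[
T\log T-2\pi n_1-\pi n_0+O(T)
\]
as $t$ runs up the rectangle. Whenever this argument is $\frac\pi2$ modulo $\pi$,
we have $\Lambda(\frac12+it)=0$. So the number of critical zeros of $L$ with
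$T<t\leq 2T$ is at least
\begin{equation}\label{eq:count}
\frac T\pi\log T-2(n_0+n_1)+O(T).
\end{equation}

Littlewood's lemma \cite[Section 9.9]{Titchmarsh}, applied to $U$, gives
\[
\frac{2\pi R}{\log T}(n_0+n_1)\leq
\int_T^{2T}\log|U(\sigma_0+it)|\,dt-T\log Q(1)+o(T).
\]
By \eqref{eq:V}, $e^{-R}V(\sigma_0+it)$ is a perturbation of $L_w(\frac12+it)$,
with $z_j=ij-R$. Theorem~\ref{thm:moment} and the concavity of the logarithm
bound the last integral by $T(R+\frac12\log c(P,w)+o(1))$. Thus
\eqref{eq:count} is at least
\[
\Big(\frac1{2R}\log\frac{Q(1)^2}{c(P,w)}-o(1)\Big)\frac T\pi\log T,
\]
and we sum over dyadic intervals.
\end{proof}

\section{From the second moment to a period integral}\label{sec:period}

Let $G=\GL_2^+(\R)/\R^\times=\mathrm{PSL}_2(\R)$, and write
\begin{gather*}
\mn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\ma(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad
\omega=\begin{pmatrix}0&-1\\N&0\end{pmatrix},\\
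X_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
X_0=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
X_{-1}=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{gather*}
The Lie algebra acts on functions on $G$ by
$X\phi(g)=\frac d{dt}\phi(ge^{tX})|_{t=0}$. The \emph{derivatives} of $\phi$ are
its images under the monomials in the $X_j$, including $\phi$ itself.

Fix a real function $W\in C_c^\infty((0,1))$ that equals $\sqrt{2\pi y}$ on a
neighborhood of $[\frac1{2\pi},\frac1\pi]$. We can make
$\|W\|^2=\int W(y)^2\dm y$ as close to $1$ as we like.

\begin{lemma}\label{lem:phi}
There is a smooth function $\phi$ on $\Gamma_0(N)\backslash G$, with bounded
derivatives, such that
\begin{equation}\label{eq:fourier}
\phi(\mn(x)\ma(y))=\sum_{n\geq1}\frac{\lambda(n)}{\sqrt n}W(ny)e(nx).
\end{equation}
Moreover, $\int_0^1\phi(\mn(x)g)\,dx=0$ and $\phi(\omega g)=\eta\phi(g)$ for all
$g\in G$, where $\eta=\pm1$ is fixed.
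\end{lemma}

\begin{proof}
The usual lift $\phi_0$ of the newform $f$ to $G$ has all of these properties
except \eqref{eq:fourier}. In its place we have
\[
\phi_0(\mn(x)\ma(y))=\sum_{n\neq0}\frac{\lambda(|n|)}{\sqrt{|n|}}W_0(ny)e(nx).
\]
For $y>0$, the function $W_0(y)$ is $y^{k/2}e^{-2\pi y}$ if $f$ is holomorphic of
weight $k$, and $\sqrt y\,K_{ir}(2\pi y)$ if $f$ is a Maa\ss{} form of eigenvalue
$\frac14+r^2$. In both cases $W_0(y)\neq0$ for large $y$. So for a large constant
$C$ there is a Schwartz function $\varphi$ such that
$\int\varphi(\xi)e(y\xi)\,d\xi$ equals $W(y)/W_0(Cy)$ on the support of $W$ and
vanishes elsewhere on $\R$. Then
\[
\phi(g)=\int_\R\varphi(\xi)\phi_0(g\,\mn(\xi)\ma(C))\,d\xi
\]
satisfies \eqref{eq:fourier}. Its derivatives are bounded because
$\operatorname{Ad}\mn(\xi)$ is polynomial in $\xi$. The other properties are
preserved by right translation.
\end{proof}

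From here on the holomorphic and Maa\ss{} cases are the same. Put
$h=\mn(-1)\ma(1/T)$, and restrict $\phi$ to the ray $\ma(y)h$:
\begin{equation}\label{eq:F}
F(y)=\phi(\ma(y)h)=\sum_{n\geq1}\frac{\lambda(n)}{\sqrt n}
W\Big(\frac{ny}T\Big)e(-ny).
\end{equation}
This function vanishes for $y\geq T$. The next lemma describes it for small $y$.

\begin{lemma}\label{lem:reflect}
For all $y>0$ we have
$F(y)=\eta\overline{F(1/(Ny))}+O(\min(T^{-1},y))$.
\end{lemma}

\begin{proof}
Let $y'=1/(Ny)$. Multiplying matrices, we find that
$\omega\,\ma(y)h=\mn(y')\ma(y'/T)e^{-X_{-1}/T}$ in $G$. Since
$\phi(\mn(y')\ma(y'/T))=\overline{F(y')}$, the error term is
$\eta\phi_1(\mn(y')\ma(y'/T))$, where $\phi_1(g)=\phi(ge^{-X_{-1}/T})-\phi(g)$.
Both $\phi_1$ and $X_1\phi_1$ are $O(1/T)$. The function
$x\mapsto\phi_1(\mn(x)\ma(y'/T))$ has period $1$, mean zero, and derivative
$(T/y')X_1\phi_1\ll y$. Hence it is also $O(y)$.
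\end{proof}

We now mollify $F$. Define
\[
K(y)=\sum_{a\geq1}\beta_aF(ay)w(\ell(ay)),\qquad
\beta_a=\frac{\mu_f(a)P(\ell(a))}{\sqrt a}.
\]

\begin{theorem}\label{thm:period}
As $T\to\infty$, we have $\int_0^\infty|K(y)|^2\dm y\to\|W\|^2c(P,w)$.
\end{theorem}

\begin{proof}[Theorem \ref{thm:period} implies Theorem \ref{thm:moment}]
For $\sigma>1$, termwise integration of \eqref{eq:F} gives
\[
\int_0^\infty F(y)y^{s-\frac12}\dm y=L(s)\mathcal W(s),\qquad
\mathcal W(s)=\int_0^\infty W(y/T)e(-y)y^{s-\frac12}\dm y.
\]
By Lemma~\ref{lem:reflect} we have $F(y)\ll y$ near $0$, so this identity extends
to $\sigma>-\frac12$. For $0\leq\sigma\leq1$ and $T-1\leq t\leq2T+1$, stationary
phase at $y=t/2\pi$ gives
\[
\mathcal W(s)=\sqrt{\frac{2\pi}T}\Big(\frac t{2\pi}\Big)^{s-\frac12}
e^{-it-i\pi/4}\big(1+O(T^{-1})\big).
\]
So, uniformly for $t\in[T,2T]$, we have $|\mathcal W(\frac12+it)|^2\sim2\pi/T$
and $\mathcal W(\frac12+it+z_j/\log T)\sim e^{z_j}\mathcal W(\frac12+it)$. Now
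\[
\int_0^\infty K(y)y^{it}\dm y
=\psi(\tfrac12+it)\sum_jd_j\,(L\mathcal W)\Big(\frac12+it+\frac{z_j}{\log T}\Big).
\]
Plancherel's theorem and Theorem~\ref{thm:period} therefore give
\eqref{eq:moment} for one perturbation of $L_w$, with $\|W\|^2c(P,w)$ on the
right.

Taking $w$ to be a single exponential, we see that each term of $L_w\psi$ has
bounded mean square on $[T,2T]$. By Minkowski's inequality, the left side of
\eqref{eq:moment} is then the same for $L_w$ and all of its perturbations.
Finally, let $\|W\|\to1$.
\end{proof}

Opening $|K|^2$ leads to the products $F(ay)\overline{F(by)}$, whose diagonal
part is
\[
D_{a,b}(y)=\sum_{\substack{m,n\geq1\\ am=bn}}
\frac{\lambda(m)\lambda(n)}{\sqrt{mn}}W\Big(\frac{amy}T\Big)^2.
\]
The next two propositions treat the diagonal and off-diagonal parts. They are
proved in Sections \ref{sec:diag} and \ref{sec:off}.

\begin{proposition}\label{prop:diag}
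Let $H_T$ and $H$ be smooth functions supported in a fixed compact subset of
$\R^4$, with $H_T\to H$ in every $C^k$ norm. Then
\begin{equation}\label{eq:diagsum}
\sum_{\substack{a,m,b,n\geq1\\ am=bn}}
\frac{\mu_f(a)\lambda(m)\mu_f(b)\lambda(n)}{am}
H_T(\ell(a),\ell(m),\ell(b),\ell(n))
\end{equation}
converges, as $T\to\infty$, to
\begin{align}
&\int_0^\infty\!\!\int_0^\infty
\big[(\partial_1+\partial_4)(\partial_2+\partial_3)H\big](x,v,x,v)\,dx\,dv
\label{eq:form1}\\
&\qquad=H(0)+\int_0^\infty\!\!\int_0^\infty
\big[(\partial_1-\partial_2)(\partial_3-\partial_4)H\big](x,v,x,v)\,dx\,dv.
\label{eq:form2}
\end{align}
\end{proposition}

\begin{proposition}\label{prop:off}
Fix $\ep>0$, and let $a,b$ be positive integers with $ab\leq T$. Let $\Omega$ be
a smooth function on $(0,\infty)$ that vanishes for $y\leq T^{-\ep}/(Nab)$ and
satisfies $(y\partial_y)^j\Omega(y)\ll_j1$ for $y\leq T^2$ and all $j\geq0$. Then,
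uniformly in $a$ and $b$,
\[
\int_0^\infty\big(F(ay)\overline{F(by)}-D_{a,b}(y)\big)\Omega(y)\dm y
\ll\sqrt{ab}\;T^{-\frac12+\theta+3\ep}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:period}]
Choose $\ep\in(0,\frac18)$ so that $P(x)=0$ for $x\geq\nu-2\ep$. Fix a smooth
$\chi:\R\to[0,1]$ with $\chi(u)+\chi(-u)=1$ and $\chi(u)=0$ for $u\leq-\ep$. We
split the integral as $I^++I^-$, where
\[
I^\pm=\int_0^\infty|K(y)|^2\chi(\pm\ell(y))\dm y.
\]

In $I^-$ we replace each $F(ay)$ by $\eta\overline{F(1/(Nay))}$, and we call the
result $\tilde I^-$. Since $w(\ell(y))\ll y^{-O(1/\log T)}$ for $y\leq1$,
Lemma~\ref{lem:reflect} shows that this changes $K$ by
$O(T^{-1}\sqrt{\log T}\sum_a|\beta_a|)=o(1)$ in
$L^2((0,T^\ep),d^{\times}\!y)$. So it suffices to find the limits of
$\tilde I^+=I^+$ and $\tilde I^-$.

Open the squares, and substitute $y\mapsto1/(Naby)$ in the $(a,b)$ term of
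$\tilde I^-$. The two integrals then have the same shape,
\[
\tilde I^\pm=\sum_{a,b}\beta_a\beta_b
\int_0^\infty F(ay)\overline{F(by)}\,\Omega_{a,b}^\pm(y)\dm y,
\]
with
\begin{align*}
\Omega_{a,b}^+(y)&=w(\ell(ay))\,\overline{w(\ell(by))}\,\chi(\ell(y)),\\
\Omega_{a,b}^-(y)&=w(-\ell(Nby))\,\overline{w(-\ell(Nay))}\,\chi(\ell(Naby)).
\end{align*}
Both weights satisfy the hypotheses of Proposition~\ref{prop:off}, uniformly in
$a,b\leq T^\nu$. By \eqref{eq:mu}, the cost of replacing $F(ay)\overline{F(by)}$
by $D_{a,b}(y)$ is
\[
\ll T^{-\frac12+\theta+3\ep}\Big(\sum_{a\leq T^{\nu-2\ep}}|\mu_f(a)|\Big)^2
\leq T^{-\ep+o(1)}.
\]

In each diagonal term put $y=rT/(am)$, so that $r$ lies in the support of $W$,
and write $(x_1,x_2,x_3,x_4)=(\ell(a),\ell(m),\ell(b),\ell(n))$. The values of
$\ell$ at $y$, $ay$, $by$, $aby$ are obtained by adding $\ell(r)$ to
\[
1-x_1-x_2,\qquad1-x_2,\qquad1-x_4,\qquad1-x_2+x_3,
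\]
respectively. Both $\ell(r)$ and $\ell(N)$ are $O(1/\log T)$. After integrating
against $W(r)^2\dm r$, we obtain sums of the form \eqref{eq:diagsum} with
$H_T\to\|W\|^2H^\pm$, where
\begin{align*}
H^+&=P(x_1)w(1-x_2)\cdot P(x_3)\overline{w(1-x_4)}\cdot\chi(1-x_1-x_2),\\
H^-&=P(x_1)w(x_4-1)\cdot P(x_3)\overline{w(x_2-1)}\cdot\chi(1-x_2+x_3).
\end{align*}
The supports of these functions meet the set
$\{x\in[0,\infty)^4:x_1+x_2=x_3+x_4\}$ only inside $[0,2]^4$. We may therefore
multiply them by a fixed cutoff equal to $1$ on $[-1,3]^4$ and apply
Proposition~\ref{prop:diag}.

We use \eqref{eq:form2} for $H^+$ and \eqref{eq:form1} for $H^-$. In each case
both first-order operators annihilate the factor $\chi$. Put $u=1-v$ in the first
case and $u=v-1$ in the second. The limits of $\|W\|^{-2}\tilde I^+$ and
$\|W\|^{-2}\tilde I^-$ are then
\begin{gather*}
|w(1)|^2+\int_0^\nu\!\int_{-\infty}^1|P'(x)w(u)+P(x)w'(u)|^2\chi(u-x)\,du\,dx,\\
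\int_0^\nu\!\int_{-1}^\infty|P'(x)w(u)+P(x)w'(u)|^2\chi(x-u)\,du\,dx.
\end{gather*}
The cutoffs restrict both integrals to $|u|\leq1$, and $\chi(u-x)+\chi(x-u)=1$.
So the two limits add up to $c(P,w)$.
\end{proof}

\section{Proof of Proposition \ref{prop:diag}}\label{sec:diag}

Fourier inversion, applied to $e^{x_1+\dots+x_4}H_T(x)$, gives
\[
H_T(x)=\int_{\R^4}\widehat H_T(\xi)e^{-z\cdot x}\,d\xi,\qquad z_j=1+i\xi_j,
\]
and similarly for $H$. Here $\widehat H_T\to\widehat H$ pointwise, and
$\widehat H_T(\xi)\ll_k(1+|\xi|)^{-k}$ for every $k$, uniformly in $T$. Thus
\eqref{eq:diagsum} equals $\int\widehat H_T(\xi)E(z/\log T)\,d\xi$, where
\[
E(s_1,s_2,s_3,s_4)=\sum_{am=bn}
\frac{\mu_f(a)\lambda(m)\mu_f(b)\lambda(n)}{am\cdot a^{s_1}m^{s_2}b^{s_3}n^{s_4}}.
\]
This series has an Euler product. Since $|\lambda(n)|\leq d(n)n^{7/64}$, its
factor at $p$ is $1+e_p+O(p^{-3/2})$ uniformly for $\re s_j\geq0$, where
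\[
e_p=\frac{\lambda(p)^2}p(p^{-s_2}-p^{-s_1})(p^{-s_4}-p^{-s_3})\ll p^{-3/4}.
\]
The same estimates give absolute convergence for $\re s_j>0$. At the origin every
factor equals $1$, because $\mu_f$ is the Dirichlet inverse of $\lambda$. Hence,
with $\Pi(s)=\sum_p\lambda(p)^2p^{-1-s}$,
\[
E=E_0\exp\Big(\sum_pe_p\Big)
=E_0\,\frac{e^{\Pi(s_1+s_3)}e^{\Pi(s_2+s_4)}}{e^{\Pi(s_1+s_4)}e^{\Pi(s_2+s_3)}},
\]
where $E_0=\prod_p(1+O(p^{-3/2}))$ is bounded and continuous for $\re s_j\geq0$,
and $E_0(0)=1$.

In the same way, $\sum\lambda(n)^2n^{-1-s}$ is $e^{\Pi(s)}$ times a function that
is continuous for $\re s\geq0$ and positive at $0$. So $se^{\Pi(s)}$ tends to a
positive limit as $s\to0$ with $\re s>0$. It follows that for fixed $\xi$,
\begin{equation}\label{eq:limit}
E\Big(\frac z{\log T}\Big)\to
\frac{(z_1+z_4)(z_2+z_3)}{(z_1+z_3)(z_2+z_4)}
=1+\frac{(z_1-z_2)(z_3-z_4)}{(z_1+z_3)(z_2+z_4)}.
\end{equation}
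It also follows that $E(z/\log T)\ll(1+|\xi|)^2$ for $|\xi|\leq\sqrt{\log T}$.
For larger $|\xi|$ we have
\[
E(z/\log T)\ll e^{4\Pi(2/\log T)}\ll(\log T)^4\leq|\xi|^8.
\]
By dominated convergence, we may insert the limit \eqref{eq:limit} in the
integral over $\xi$. Since
\[
\frac1{(z_1+z_3)(z_2+z_4)}
=\int_0^\infty\!\!\int_0^\infty e^{-z\cdot(x,v,x,v)}\,dx\,dv,
\]
the two expressions in \eqref{eq:limit} give \eqref{eq:form1} and
\eqref{eq:form2}. \qed

\section{Proof of Proposition \ref{prop:off}}\label{sec:off}

\subsection{Preliminaries}
Give $\Gamma_0(q)\backslash G$ its invariant probability measure, and let $\pi$
denote right translation. For a smooth function $\Psi$ on this space with bounded
derivatives, put
\[
\mathcal S(\Psi)^2=\sum_{\mathcal D}\|\mathcal D\Psi\|_2^2,
\]
where $\mathcal D$ runs over the monomials of degree at most $2$ in the $X_j$.
The $X_j$ are skew-symmetric on such functions, and
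$\mathcal S(\pi(g)\Psi)\ll\mathcal S(\Psi)$ for $g$ in a fixed compact set. We
need two facts about this norm.

The first is the decay of matrix coefficients
\cite[Section 9.1.2, (9.6)]{Venkatesh}. If $\Psi_1$ and $\Psi_2$ have mean zero,
then
\begin{equation}\label{eq:mixing}
\langle\pi(\ma(1/T))\Psi_1,\Psi_2\rangle
\ll_\ep T^{-\frac12+\theta+\ep}\mathcal S(\Psi_1)\mathcal S(\Psi_2).
\end{equation}
This holds in any unitary representation of $G$ that has no invariant vectors and
whose complementary series constituents have parameter at most $\theta$. Applying
it to the direct sum over all $q$, we see that the constant does not depend on
$q$.

The second is the Sobolev inequality
\begin{equation}\label{eq:sobolev}
|\Psi(\mn(x)\ma(Y))|^2\ll_\ep
q^{1+\ep}\Big(1+\frac1{qY}\Big)(1+Y)\,\mathcal S(\Psi)^2
\qquad(x\in\R,\ Y>0).
\end{equation}
To prove it, let $g=\mn(x)\ma(Y)$, and let $\mathcal B$ be a fixed ball about the
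identity of $G$. As $\dim G=3$, the Euclidean Sobolev inequality gives
$|\Psi(g)|^2\ll\sum_{\mathcal D}\int_{g\mathcal B}|\mathcal D\Psi|^2$ for a fixed
Haar measure. In this measure $\Gamma_0(q)\backslash G$ has volume
$O(q^{1+\ep})$. The multiplicity of the map
$g\mathcal B\to\Gamma_0(q)\backslash G$ is at most the number of elements of
$\Gamma_0(q)$ in $g\mathcal B\mathcal B^{-1}g^{-1}$. The lower left entry $c$ of
such an element is a multiple of $q$ and is $O(1/Y)$. Given $c$, the diagonal
entries are $\pm cx+O(1)$. Given these three entries, the fourth lies in an
interval of length $O(Y)$. This proves \eqref{eq:sobolev}.

\subsection{Equidistribution of the ray}
Recall that $h=\mn(-1)\ma(1/T)$. For a smooth function $\rho$ supported in
$[1,4]$ and a function $\Phi$ on $\Gamma_0(q)\backslash G$, define
\[
\mathcal A(\rho,\Phi)(g)=\int_0^\infty\rho(y)\Phi(g\,\ma(y)h)\dm y.
\]
The key point is that differentiating such an average produces averages of the
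same kind, with no factor of $T$.

\begin{lemma}\label{lem:equi}
Let $\Phi$ be smooth, with bounded derivatives and mean zero. Then
$\Psi=\mathcal A(\rho,\Phi)$ satisfies
\[
\mathcal S(\Psi)\ll T^{-\frac12+\theta+\ep}.
\]
The constant depends only on $\ep$ and on bounds for the derivatives of $\rho$
and $\Phi$ of order at most $6$.
\end{lemma}

\begin{proof}
We have $hX_0h^{-1}=X_0+X_1$ and $hX_{-1}h^{-1}=T(X_{-1}-2X_0-X_1)$. Hence
$X_j=c_jX_0+hZ_jh^{-1}$, where
\[
(c_1,Z_1)=(-1,X_0),\qquad(c_0,Z_0)=(1,0),\qquad
(c_{-1},Z_{-1})=(1,X_0+T^{-1}X_{-1}).
\]
Also $X_j\ma(y)=y^{-j}\ma(y)X_j$. So the derivative of $\Phi(g\,\ma(y)h)$ in the
variable $g$ along $X_j$ is
\[
y^{-j}\Big(c_j\,y\partial_y\big[\Phi(g\,\ma(y)h)\big]+(Z_j\Phi)(g\,\ma(y)h)\Big).
\]
Integrating by parts, we obtain
\begin{equation}\label{eq:closure}
X_j\mathcal A(\rho,\Phi)=\mathcal A(y^{-j}\rho,Z_j\Phi)
-c_j\mathcal A\big(y\partial_y(y^{-j}\rho),\Phi\big).
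\end{equation}

Let $\mathcal D$ be a monomial of degree at most $2$, with adjoint
$\mathcal D^*$. By \eqref{eq:closure}, $\mathcal D^*\mathcal D\Psi$ is a sum of
$O(1)$ terms $\mathcal A(\rho_1,\Phi_1)$, where $\rho_1\ll1$,
$\mathcal S(\Phi_1)\ll1$, and $\Phi_1$ has mean zero. For each term,
\eqref{eq:mixing} gives
\[
\langle\mathcal A(\rho_1,\Phi_1),\Psi\rangle
=\int_1^4\rho_1(y)\big\langle\pi(\ma(1/T))\Phi_1,\,
\pi(\mn(1)\ma(1/y))\Psi\big\rangle\dm y
\ll T^{-\frac12+\theta+\ep}\mathcal S(\Psi).
\]
Therefore
\[
\mathcal S(\Psi)^2=\sum_{\mathcal D}\langle\mathcal D^*\mathcal D\Psi,\Psi\rangle
\ll T^{-\frac12+\theta+\ep}\mathcal S(\Psi).
\]
Since $\mathcal S(\Psi)$ is finite, the lemma follows.
\end{proof}

\subsection{Completion of the proof}
The integrand in Proposition~\ref{prop:off} vanishes for $y\geq T$. Put $q=Nab$.
By a dyadic partition of unity with $O(\log T)$ terms, it is enough to prove that
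\begin{equation}\label{eq:dyadic}
\int_0^\infty\big(F(ay)\overline{F(by)}-D_{a,b}(y)\big)\rho(y/Y)\dm y
\ll\sqrt{ab}\;T^{-\frac12+\theta+2\ep}
\end{equation}
when $Y\gg T^{-\ep}/q$ and $\rho$ is supported in $[1,4]$ with $\rho^{(j)}\ll_j1$.

Suppose first that $Y>T^\ep$, and insert \eqref{eq:F}. There are at most $T^2$
terms. Each has a bounded coefficient and contains a factor $e((bn-am)y)$ with
$am\neq bn$. Repeated integration by parts shows that each is $O_j(Y^{-j})$ for
every $j$, which proves \eqref{eq:dyadic}.

Now suppose that $Y\leq T^\ep$. The function
\[
\Phi(g)=\phi(\ma(a)g)\,\overline{\phi(\ma(b)g)}
\]
is left invariant under $\Gamma_0(q)$. Its derivatives are bounded independently
of $a$ and $b$, since the $X_j$ commute with left translation. By
\eqref{eq:fourier},
\[
\Phi(\ma(y)h)=F(ay)\overline{F(by)},\qquad
\int_0^1\Phi(\mn(x)\ma(y)h)\,dx=D_{a,b}(y).
\]
With $\Psi=\mathcal A(\rho,\Phi)$, the left side of \eqref{eq:dyadic} is
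therefore
\[
\Psi(\ma(Y))-\int_0^1\Psi(\mn(x)\ma(Y))\,dx.
\]
This is unchanged when we subtract a constant from $\Phi$, so we may assume that
$\Phi$ has mean zero. In our range, $q^{1+\ep}\ll abT^\ep$ and
$(1+\frac1{qY})(1+Y)\ll T^\ep$. Thus \eqref{eq:dyadic} follows from
\eqref{eq:sobolev} and Lemma~\ref{lem:equi}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:numbers}

We apply Corollary~\ref{cor:levinson} with
\[
Q(u)=\frac1{1+e^{-2Ru/\delta}},\qquad0<\delta<1.
\]
Then $w(u)=e^{-Ru}Q(u)$ and $w'(u)$ decay exponentially as $u\to\pm\infty$.
Expanding the square in $c(P,w)$ gives
\[
c(P,w)=\frac{w(1)^2+w(-1)^2}2
+\int_{-1}^1\big(\|P'\|^2w(u)^2+\|P\|^2w'(u)^2\big)\,du,
\]
with norms taken in $L^2(0,\nu)$. Since $2\|P\|\|P'\|\geq P(0)^2=1$, the integrand
is at least $|ww'|$. Its integral over $|u|\geq1$ is thus at least
$\frac12(w(1)^2+w(-1)^2)$. It follows that
\[
c(P,w)\leq A\big(\|P'\|^2+\tau^2\|P\|^2\big),\qquad
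A=\int_\R w(u)^2\,du,\quad\tau^2=\frac1A\int_\R w'(u)^2\,du.
\]
We let $P$ approach $\sinh(\tau(\nu-x))/\sinh(\tau\nu)$ in $H^1(0,\nu)$, which is
possible because this function equals $1$ at $0$ and vanishes at $\nu$. The bound
for $c(P,w)$ tends to $A\tau\coth(\tau\nu)$, and so
\begin{equation}\label{eq:final}
\kappa_f\geq\frac1{2R}\log\frac{Q(1)^2}{A\tau\coth(\tau\nu)}.
\end{equation}

Under the substitution $v=1-Q(u)$, the measure $w(u)^2\,du$ becomes
$\frac\delta{2R}v^{\delta-1}(1-v)^{1-\delta}\,dv$ on $(0,1)$, and
$w'/w=R(2v/\delta-1)$. Euler's beta integral gives
\[
A=\frac{\pi\delta(1-\delta)}{2R\sin\pi\delta},\qquad
\tau^2=\frac{2-\delta}{3\delta}R^2.
\]
Take
\[
\delta=\frac{50}{73},\qquad R=\frac5{8\nu}\log\frac{33}7.
\]
Then $\tau=\frac45R$ and $\coth(\tau\nu)=\frac{20}{13}$, so
\[
A\tau\coth(\tau\nu)=\frac8{13}\cdot\frac{\pi\delta(1-\delta)}{\sin\pi\delta}
=\frac8{13}\cdot0.811025\ldots<0.4991.
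\]
Since $\nu\leq\frac14$, we have $2R/\delta>11$, and hence
$\log(Q(1)^2)>-2e^{-11}>-0.00004$. As $-\log0.4991>0.69494$ and
$\log\frac{33}7<1.5506$, the bound \eqref{eq:final} yields
\[
\kappa_f>\frac{4\nu}5\cdot\frac{0.6949}{1.5506}>0.3585\,\nu.
\]
For $\theta=\frac7{64}$ we have $\nu=\frac{25}{128}$ and $\kappa_f>0.07$. For
$\theta=0$ we have $\nu=\frac14$ and $\kappa_f>0.0896$. \qed

\end{document}
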